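# First passage percolation on expanders and on small worlds over an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of a finite graph independent nonnegative weights and consider the weighted distance between two random vertices. We prove that, up to an absolute constant, this distance fluctuates no more than it does when the weights are held fixed and only the vertices are resampled. It follows that typical distances are tight on every family of expanders, for every weight distribution. This answers a question of Benjamini and Zeitouni. They are also tight in the small world obtained by adding random shortcuts to any connected graph. Under a growth condition on the base graph, satisfied by all transitive graphs of bounded degree, we determine the limit law of the distance, prove a central limit theorem for the hopcount and identify the epidemic curve.

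## 1. The model and main results

### 1.1. Small worlds over an arbitrary graph

Newman and Watts [23] modelled networks with strong local structure and short distances by adding random shortcuts to a cycle. Barbour and Reinert [8] analysed distances in a continuous version. Komjáthy and Vadon [20] gave the edges exponential weights. They proved that the distance between two random vertices is $\lambda^{-1}\log n$ plus a term converging in law, that the number of edges of the optimal path is asymptotically normal, and that an epidemic follows a deterministic curve with a random shift. Random graphs without geometry behave in the same way, so the cycle does not change the universality class. Their proof rests on a two-type Markov branching process specific to the cycle and to exponential weights.

Here the geometry is arbitrary. Take a connected simple *base graph* on $n$ vertices and a constant $\rho>0$. The *small world* over this graph is obtained by adding a $\mathrm{Poi}(\rho n/2)$ number of *shortcuts*, each joining two independent uniform vertices. Thus each pair of distinct vertices receives $\mathrm{Poi}(\rho/n)$ shortcuts. All edges get i.i.d. weights $X_e$ with distribution function $F$, and $X$ denotes a generic weight.

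In any weighted graph, $D(u,v)$ is the least weight of a path from $u$ to $v$. A minimising path is a *geodesic*. When it is unique, its number of edges is the *hopcount* $H(u,v)$. We write w.h.p. for "with probability tending to one".

### 1.2. Main results

The first theorem concerns an arbitrary finite graph whose edge weights are independent with values in $[0,\infty]$. They need not be identically distributed. We assume only that distances are almost surely finite. Let $U_1,\dots,U_4$ be i.i.d. vertices with any law $\pi$, independent of the weights, and put
$$D=D(U_1,U_2),\qquad S=\max_{i<j}D(U_i,U_j)-\min_{i<j}D(U_i,U_j).$$
The spread $S$ compares distances within a single realisation of the weights.

**Theorem 1.1 (Self-averaging of distances).** *For every $t\in\mathbb R$,*
$$\min\{\mathbb P(D\le t),\mathbb P(D>t)\}\le 2000\,\mathbb P(|D-t|\le S).\tag{1.1}$$
*Consequently there is an absolute constant $C$ such that, for a median $\mu$ of $D$ and all $x,r>0$,*
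$$\mathbb P(|D-\mu|>xr)\le Ce^{-x/C}+C\,\mathbb P(S>r),\tag{1.2}$$
$$\operatorname{Var}D\le C\,\mathbb E\big[(D(U_1,U_2)-D(U_1,U_3))^2\big].\tag{1.3}$$

So independent edge weights cannot shift all distances together. Vertex weights can, as a large star with a random weight at its centre shows.

For a connected graph with edge set $E$, let now $\pi$ be proportional to the degrees. A family of graphs consists of *large-set expanders* if for each $\varepsilon>0$ there is $\delta>0$ such that every vertex set $A$ with $\varepsilon\le\pi(A)\le1-\varepsilon$ has at least $\delta|E|$ boundary edges. Every family of expanders has this property.

**Theorem 1.2 (Expanders).** *Let the weights be i.i.d. with any law on $[0,\infty)$, and let $U,V$ be independent with law $\pi$. On every family of large-set expanders, $D(U,V)$ is tight around its median. Moreover, on every connected graph,*
$$\operatorname{Var}D(U,V)\le C\,\mathbb E[X^2]/\gamma,$$
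*where $\gamma$ is the spectral gap of simple random walk and $C$ is absolute.*

For bounded degrees the uniform law has bounded density with respect to $\pi$, so tightness also holds for uniform vertices. In small worlds, random vertices will always be uniform and independent.

**Theorem 1.3 (All small worlds).** *Fix $\rho>0$ and any weight law on $[0,\infty)$. Then $D(U,V)$ is tight around its median, uniformly over all connected base graphs.*

Taking $X\equiv1$ gives the same statement for graph distances.

For the limit theorems, assume that $F$ is continuous and $F(0)=0$. No moments are required. Assume also that the base graphs $G_n$, rooted at a uniform vertex, converge locally in law to a rooted graph $(G,o)$, which is necessarily infinite. Let $d$ and $h$ be the distance and hopcount using base edges only. Put
$$B(x,r)=\{y:d(x,y)\le r\},\qquad \chi_\theta(x)=\sum_y e^{-\theta d(x,y)}.$$

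Consider the following branching process. Each individual carries an independent weighted copy of $(G,o)$. Every vertex $y$ of that copy gives it $\mathrm{Poi}(\rho)$ children, each born at age $d(o,y)$ plus an independent weight. The ages $(T_k)$ at these births satisfy
$$m(\theta):=\mathbb E\sum_k e^{-\theta T_k}=\rho\,\hat F(\theta)\,\mathbb E\chi_\theta(o),\qquad \hat F(\theta):=\mathbb Ee^{-\theta X}.$$
We use two conditions saying that the base graph grows more slowly than this process.

- **(L)** For some $\theta>0$ with $m(\theta)>1$ and some constant $A$, almost surely $\sup_{x\in G}\mathbb E[\chi_\theta(x)\mid G]\le A$.
- **(U)** For some $\theta>0$ with $m(\theta)>1$, we have $\sup_n\max_{x\in G_n}\mathbb E\chi_\theta(x)<\infty$.

Condition (L) involves only the local limit. It follows from (U), because every finite ball of $G$ occurs in some $G_n$.

**Proposition 1.4.** *Condition (U) holds in each of these cases:*

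1. *the $G_n$ are vertex-transitive with bounded degree;*
2. *balls of graph radius $k$ have $e^{o(k)}$ vertices, uniformly in $n$ and in the centre;*
3. *the degrees are at most $\Delta$ and $\rho>\Delta-1$.*

Under (L) there is a unique $\lambda>\theta$ with $m(\lambda)=1$. Write $T_x$ for the birth time of individual $x$. Let $W$ be the limit of the martingale $\sum_{|x|=\ell}e^{-\lambda T_x}$, where the sum runs over generation $\ell$, and put $\varphi(s)=\mathbb Ee^{-sW}$. Define a random pair $(\tau,\zeta)$ by
$$\mathbb Eg(\tau,\zeta)=\rho\,\mathbb E\sum_y e^{-\lambda(d(o,y)+X)}\,g\big(d(o,y)+X,\ h(o,y)+1\big),\tag{1.4}$$
and set
$$\alpha=\frac{\mathbb E\zeta}{\mathbb E\tau},\qquad \sigma^2=\frac{\operatorname{Var}(\zeta-\alpha\tau)}{\mathbb E\tau}>0,\qquad c=\frac{\mathbb E\chi_\lambda(o)}{\lambda\,\mathbb E\tau}.$$
Define $\lambda_n,\alpha_n$ in the same way from $G_n$ with a uniform root. Let $b_n=\lambda_n^{-1}\log n$.

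**Theorem 1.5 (Typical distances and hopcount).** *Assume (U). For independent uniform vertices $U_i,V_j$, jointly in $i,j\ge1$,*
$$\Big(D(U_i,V_j)-b_n,\ \frac{H(U_i,V_j)-\alpha_nb_n}{\sigma\sqrt{b_n}}\Big)\xrightarrow{d}\Big(-\frac{\log(cW_iW_j')+\Lambda_{ij}}{\lambda},\ Z_{ij}\Big).$$
*Here $W_i,W'_j$ are copies of $W$, the $\Lambda_{ij}$ are standard Gumbel, the $Z_{ij}$ are standard normal, and all are independent.*

Let $I_n(t)$ be the fraction of vertices within distance $t$ of a uniform source, that is, the infected fraction in an SI epidemic. Let $t_n$ be the first time at which $I_n\ge1/2$. Define $s_0$ by $\varphi(s_0)=1/2$.

**Theorem 1.6 (Epidemic curve).** *Assume (L). Then*
$$\sup_{t\in\mathbb R}\big|I_n(t_n+t)-1+\varphi(s_0e^{\lambda t})\big|\xrightarrow{\mathbb P}0.$$
*Under (U), moreover, $I_n(b_n+\cdot)$ converges in law to $t\mapsto1-\varphi(cWe^{\lambda t})$.*

**Remark 1.7 (Competition).** Start two infections of equal speed at $U_1$ and $U_2$. The $k$th moment of the fraction won by the first is the probability that $D(U_1,V_j)<D(U_2,V_j)$ for all $j\le k$. Under (U), Theorem 1.5 therefore shows that this fraction converges in law to $W_1/(W_1+W_2)$. This settles the equal-speed case of a problem raised in [20].

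**Remark 1.8 (Geometry can change the universality class).** Take exponential weights. Let $G_n$ be a cycle with one extra vertex $w$, joined to every $\lfloor\log\log n\rfloor$th vertex. The local limit is $\mathbb Z$, so the epidemic curve is that of the cycle.

However, $D(U,w)=O_{\mathbb P}(\log\log n)$, while by Theorem 1.5 paths from $U$ to $V$ avoiding $w$ have weight at least of order $\log n$. Hence $D(U,V)=D(U,w)+D(w,V)$ w.h.p., and the conclusion of Theorem 1.5 fails. By Theorem 1.6, $D(U,V)$ minus twice the empirical median of $D(\cdot,w)$ converges to
$$-\lambda^{-1}\big(\log(s_0^2WW')+\Lambda+\Lambda'\big),$$
with two independent Gumbel variables in place of one.

### 1.3. Related literature, comparison and context

*Tightness.* Benjamini and Zeitouni [10, Question 6] asked whether the passage time between random vertices of an expander is tight. Theorem 1.2 answers this, and I know of no earlier answer. Concentration of Lipschitz functions on expanders [5] controls the fluctuations for fixed weights. The difficulty is to control the random centre. Kesten's martingale bound [19] gives only a variance of order $\log n$, and Aldous [3] characterises when the standard deviation is small compared with the mean.

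*Universality class.* The limit in Theorem 1.5 has the form found by Bhamidi, van der Hofstad and Hooghiemstra [12] for the configuration model. Dey and Kim [16] obtain mean-field limits on deterministic graphs with a spectral gap, under a return bound that forces polynomially growing degrees. Spatial models with deterministic local growth are treated in [9, 14]. Arbitrary graphs with added random edges are studied in [21] for expansion and diameter, and in [17] for random walk cutoff.

*Comparison to the cycle.* For the cycle with exponential weights, $m(\theta)=\rho(\theta+2)/(\theta(\theta+1))$. Thus $\lambda^2+(1-\rho)\lambda-2\rho=0$ and $\alpha=\sigma^2=\lambda+1$, as in [20].

*Methods.* The closest relative of Theorem 1.1 is Hutchcroft's universal tightness of the largest percolation cluster [18]. It also combines a deterministic splitting with the van den Berg–Kesten inequality [11]. Re-pairing paths through their symmetric difference is the classical $T$-join argument. Deducing a limit law from tightness, an invariance property and a tail estimate is familiar from log-correlated fields [13]. Poisson approximation of path counts was used for first passage percolation in [15].

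*Possible future directions.* When (L) fails, Theorem 1.3 still gives tightness, but the possible limits are not identified here.

### 1.4. Structure of the paper

Section 2 proves Theorems 1.1–1.3. Section 3 shows that subsequential limits of the array of distances have a branching property. Section 4 computes the lower tail of the distance and proves Theorem 1.5. Section 5 proves Theorem 1.6.

## 2. Tightness of typical distances

### 2.1. Uncrossing geodesics

We use the following form of the van den Berg–Kesten inequality, with its standard proof.

**Lemma 2.1.** *For independent weights, the probability that there are edge-disjoint paths from $u_i$ to $v_i$ of weight at most $t_i$, $i\le k$, is at most $\prod_i\mathbb P(D(u_i,v_i)\le t_i)$.*

*Proof.* Process the edges one at a time. Processing $e$ means giving each path its own independent copy $X_e^i$ of $X_e$ and allowing the paths to share $e$.

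Condition on all other weights. Before $e$ is processed, the event is $\bigcup_i\{X_e\in I_i\}$. Here $I_i$ is the set of values for which there is an admissible family where no path other than the $i$th uses $e$. Afterwards the event contains $\bigcup_i\{X_e^i\in I_i\}$. The $I_i$ are initial segments of $[0,\infty]$, hence nested, so the probability does not decrease. At the end the $k$ requirements are independent. ∎

Fix $t$. Write $q=\mathbb P(D\le t)$ and $\mathcal E=\{|D-t|\le S\}$.

**Lemma 2.2.** $q\le3q^2+\mathbb P(\mathcal E)$.

*Proof.* Take geodesics from $U_1$ to $U_2$ and from $U_3$ to $U_4$. In the symmetric difference of their edge sets, the vertices of odd degree are those occurring an odd number of times among $U_1,\dots,U_4$. A maximal trail from one odd vertex ends at another. Remove it and repeat. Pairing repeated vertices by empty paths, we obtain two edge-disjoint paths that join the four points in one of the three possible pairings.

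Their total weight is at most $D+D(U_3,U_4)$, and each has weight at least $\min_{i<j}D(U_i,U_j)$. So each has weight at most $D+S$. On $\{D\le t\}\setminus\mathcal E$ this is less than $t$. By Lemma 2.1 and the independence of the $U_i$, each pairing admits such paths with probability at most $q^2$. ∎

Let $N=\sum_{u,v}\pi(u)\pi(v)\mathbf 1\{D(u,v)\le t\}$, a function of the weights with mean $q$.

**Lemma 2.3.** *If two weight configurations differ at only one edge, their values $N,N'$ satisfy $N\le5\sqrt{N'}$.*

*Proof.* Let the edge be $xy$. If a pair is counted by $N$ but not by $N'$, its geodesic in the first configuration uses $xy$. One of its two points is then within distance $t/2$ of $x$ or $y$ in the second configuration. There, every ball of radius $t/2$ has $\pi$-measure at most $\sqrt{N'}$. Hence $N\le N'+4\sqrt{N'}$. ∎

### 2.2. Proof of Theorem 1.1

If $q\le1/6$, Lemma 2.2 gives $q\le2\mathbb P(\mathcal E)$. Suppose that $q>1/6$.

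Reveal the weights one at a time, with filtration $(\mathcal F_i)$, and put $M_i=\mathbb E[N\mid\mathcal F_i]$. Given $\mathcal F_i$ the weights are still independent, the revealed ones being constants. So Lemma 2.2 gives
$$M_i-3M_i^2\le\mathbb P(\mathcal E\mid\mathcal F_i).\tag{2.1}$$
Lemma 2.3 and Jensen's inequality give $M_{i-1}\le5\sqrt{M_i}$.

Let $\iota$ be the first $i$ with $M_i\le1/6$, or $\infty$ if there is none. On $\{\iota<\infty\}$ we have $1/900\le M_\iota\le1/6$, so $M_\iota-3M_\iota^2\ge1/1800$. The martingale ends at $N$. Therefore (2.1) yields
$$\mathbb P(N\le1/6)\le\mathbb P(\iota<\infty)\le1800\,\mathbb P(\mathcal E).$$
Also $\mathbb E[N(1-N)]=\mathbb P(D\le t<D(U_3,U_4))\le\mathbb P(\mathcal E)$. Hence
$$1-q=\mathbb E[1-N]\le\mathbb P(N\le1/6)+6\,\mathbb E[N(1-N)]\le1806\,\mathbb P(\mathcal E).$$
This proves (1.1).

Put $C_0=2000$, $\delta=\mathbb P(S>r)$ and $a_j=\mathbb P(D>\mu+3jr)$. Applying (1.1) at $t=\mu+(3j+2)r$ gives $a_{j+1}\le C_0(\delta+a_j-a_{j+1})$. By induction,
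$$a_j\le\big(C_0/(C_0+1)\big)^j+C_0\delta.$$
The lower tail is treated in the same way, and (1.2) follows.

For (1.3), note that
$$S\le2\max_{i,j,k\text{ distinct}}|D(U_i,U_j)-D(U_i,U_k)|.\tag{2.2}$$
So it suffices to bound the variance by a multiple of $\mathbb ES^2$, which we may assume finite. Then $\mathbb ED^2<\infty$, since $S\ge D$ on the event $\{U_3=U_4\}$, which has positive probability and is independent of $D$. Multiply (1.1) by $2|t-\mu|$ and integrate over $t$ to get
$$\mathbb E(D-\mu)^2\le4C_0\,\mathbb E\big[S(|D-\mu|+S)\big].$$
By Cauchy–Schwarz, $\|D-\mu\|_2\le(4C_0+1)\|S\|_2$. ∎

### 2.3. Proofs of Theorems 1.2 and 1.3

**Lemma 2.4.** *Consider a family of graphs with independent weights. Suppose that for every $\varepsilon>0$ there is $r$ such that in each graph, with probability at least $1-\varepsilon$, any two sets of $\pi$-measure at least $\varepsilon$ are within distance $r$ of each other. Then $D$ is tight around its median.*

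*Proof.* Apply the hypothesis to the lower and upper level sets of $D(u,\cdot)$. On the good event, for every $u$, this function lies in an interval of length $r$ outside a set of measure $2\varepsilon$. Hence $\mathbb P(|D(U_1,U_2)-D(U_1,U_3)|>r)\le5\varepsilon$. By (2.2), $S$ is tight, and (1.2) applies. ∎

*Proof of Theorem 1.2.* Suppose that two sets $A,A'$ of measure at least $\varepsilon$ are at distance more than $r$. For each $s\in[0,r]$, the set $\{v:D(A,v)\le s\}$ has at least $\delta|E|$ boundary edges. An edge $e$ is a boundary edge for a set of $s$ of length at most $X_e\wedge r$. So $\sum_e(X_e\wedge r)\ge\delta r|E|$. This has probability at most $\mathbb E[(X/r)\wedge1]/\delta$, which tends to $0$ as $r\to\infty$. Lemma 2.4 gives tightness.

The Poincaré inequality gives $\operatorname{Var}_\pi D(u,\cdot)\le(2\gamma|E|)^{-1}\sum_eX_e^2$ for every $u$. Now use (1.3). ∎

*Proof of Theorem 1.3.* Replace the shortcuts between each pair by one edge carrying their least weight, or $\infty$ if there are none. These weights are independent. We verify the hypothesis of Lemma 2.4 by a block argument like that of [21]. It suffices to treat large $n$.

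By Sekanina's theorem [24], the vertices of a connected graph can be ordered so that consecutive ones are at graph distance at most $3$. Fix $k>16/(\rho\varepsilon^2)$ and cut this order into blocks of $k$ vertices, with fewer than $k$ left over. Each block is connected by at most $3k$ base edges. Call a block *bad* if its $d$-diameter exceeds $L$. Choose $L$, depending only on $k,\varepsilon,F$, so that $F(L)\ge1/2$ and each block is bad with probability at most $\varepsilon^2/8$.

With probability at least $1-\varepsilon/2$, at most $\varepsilon n/4$ vertices lie in bad blocks. Then, for every set of size at least $\varepsilon n$, the good blocks that it meets contain at least $\varepsilon n/2$ vertices.

Two disjoint unions of blocks of that size fail to be joined by a shortcut of weight at most $L$ with probability at most $e^{-\rho\varepsilon^2n/8}$. There are at most $4^{n/k}$ such pairs, so w.h.p. all are joined. Thus $r=3L$ works. ∎

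## 3. Exploration process

From now on $F$ is continuous, so geodesics are almost surely unique.

### 3.1. Growth of the base graph

Suppose the degrees are at most $\Delta$, and choose $\kappa>0$ with $\Delta\hat F(1/\kappa)\le e^{-2}$. Markov's inequality gives
$$\mathbb E\,\#\{\text{self-avoiding paths from $x$ with $k$ edges and weight}\le t\}\le e^{t/\kappa-2k}.\tag{3.1}$$

*Proof of Proposition 1.4.* (1) Let $v_n(t)=\mathbb E|B(x,t)|$ in $G_n$. Cut a geodesic at the edge where its weight first exceeds $t$. Lemma 2.1 gives $v_n(t+s)\le v_n(t)+\Delta v_n(t)v_n(s)$, so $(\Delta+1)v_n$ is submultiplicative. By (3.1), $v_n(t)\to v(t):=\mathbb E|B(o,t)|$.

Put $\theta_c=\inf_{t>0}t^{-1}\log((\Delta+1)v(t))$. If $\theta_c>0$, then $\mathbb E\chi_{\theta_c}(o)=\theta_c\int_0^\infty e^{-\theta_ct}v(t)\,dt=\infty$. If $\theta_c=0$, this expectation is infinite because $G$ is infinite. By monotone convergence, some $\theta>\theta_c$ has $m(\theta)>1$. There are $t_0$ and $\theta'<\theta$ with $(\Delta+1)v_n(t_0)\le e^{\theta't_0}$ for large $n$. Then $v_n(kt_0)\le e^{\theta'kt_0}$ for all $k$, which gives (U).

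(2) If $x,y$ are at graph distance $k$, then (3.1) gives $\mathbb Ee^{-\theta d(x,y)}\le e^{-\theta\kappa k}+e^{-k}$. So $\mathbb E\chi_\theta(x)$ is uniformly bounded for every $\theta>0$. Also $m(\theta)\to\infty$ as $\theta\downarrow0$.

(3) Choose $\theta$ with $1/\rho<\hat F(\theta)<1/(\Delta-1)$. Then $m(\theta)>1$, and summing over self-avoiding paths bounds $\mathbb E\chi_\theta(x)$. ∎

The next lemma is the tree-graph inequality of Aizenman and Newman [1], adapted to weights.

**Lemma 3.1.** *If $\sup_x\mathbb E\chi_\theta(x)\le A$ on a locally finite graph, then $\sup_x\mathbb E\chi_\theta(x)^p\le C_pA^{2p-1}$ for every integer $p\ge1$.*

*Proof.* By exhaustion we may take the graph finite. The geodesics from $x$ to $y_1,\dots,y_p$ form a tree, whose weight is at most $\sum_id(x,y_i)$. The tree splits into $2p-1$ edge-disjoint paths, possibly empty, arranged in one of $C_p$ binary shapes. Fix the shape and the endpoints $u_j,v_j$ of the paths. Integrating Lemma 2.1 against $\prod_j\theta e^{-\theta t_j}dt_j$ bounds their contribution by $\prod_j\mathbb Ee^{-\theta d(u_j,v_j)}$. Sum over the endpoints, starting from the leaves. ∎

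Assume (L) for the rest of the paper. By Lemma 3.1, $\sum_ke^{-\lambda T_k}$ has a finite second moment. As $m(2\lambda)<1$, the martingale defining $W$ is bounded in $L^2$, so $\mathbb EW=1$. Every individual has infinitely many children, which forces $\mathbb P(W=0)\in\{0,1\}$. Thus $W>0$ almost surely.

Fix $\theta<a<a'<\lambda$. Let $E_j(x)$ be the event that some $w\in B(x,j+1)$ has $|B(w,j+1)|>e^{aj}$. The mass transport principle [4] allows $o$ and $w$ to be exchanged in an expected sum over $w$. Since $|B(o,r)|\le e^{\theta r}\chi_\theta(o)$, it gives
$$\mathbb P(E_j(o))\le\mathbb E\big[|B(o,j+1)|;\ |B(o,j+1)|>e^{aj}\big]\le C_p\,e^{(p\theta-(p-1)a)j}.\tag{3.2}$$
For large $p$ this is summable in $j$.

### 3.2. Freezing the base weights

Let $\mu_n$ be a median of $D(U,V)$. For every $\varepsilon>0$ there are sets $\Omega_n$ of base weights, of probability at least $1-\varepsilon$ for large $n$, such that every sequence chosen from them has the following properties.

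- **(F1)** Given the base weights, $D(U,V)-\mu_n$ is tight and geodesics are almost surely unique.
- **(F2)** The weighted base graph with a uniform root converges locally in law to the weighted graph $(G,o)$.

For (F1), use Theorem 1.3 to choose $r_k$ with $\sup_n\mathbb P(|D-\mu_n|>r_k)\le\varepsilon4^{-k}/2$. By Markov's inequality, the conditional probabilities are at most $2^{-k}$ for all $k\ge1$, except with probability $\varepsilon/2$. For (F2), the neighbourhoods of two uniform roots are w.h.p. disjoint, so averages of bounded local functions have vanishing variance.

It suffices to prove Theorems 1.5 and 1.6 conditionally, along each such sequence. We fix one and call the base weights *frozen*. Since $d$-balls in $G$ are finite, (F2) includes convergence of $d$-balls.

**Lemma 3.2.** *We have $D(U,V)\to\infty$ in probability. For fixed $R$ and an independent uniform vertex $U'$, w.h.p. the geodesic from $U$ to $V$ uses no shortcut touching $B(U',R)$.*

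*Proof.* Reveal the shortcuts touching $B(U,r)$, then those touching the $d$-balls of radius $r$ around their far ends, and so on. For any fixed number of generations the balls are w.h.p. disjoint, and the far ends can be coupled with independent uniform vertices. By (F2), the births before time $r$ in these generations converge to those of the branching process. That process has finitely many births before time $r$, since $m(2\lambda)<1$. So the number of vertices within $D$-distance $r$ of $U$ is tight. This proves the first claim.

Next, the expected number of shortcuts on the geodesic is $o(n)$. Indeed, by (F1), for large $r$ at most $\varepsilon n$ vertices $w$ on average have $|D(U,w)-\mu_n|>r$. The other vertices of the geodesic form a subpath of weight at most $2r$. It contains at most $2r/\delta$ shortcuts heavier than $\delta$. For small $\delta$, the whole graph has on average at most $\varepsilon n$ shortcuts of weight at most $\delta$.

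Let $Q$ be the set of endpoints of the shortcuts on the geodesic. At most $L|Q|$ vertices $u$ satisfy both $d(u,Q)\le R$ and $|B(u,2R)|\le L$. Since $|B(U',2R)|$ is tight, the second claim follows. ∎

### 3.3. The branching property of the limit

Consider the array
$$Y^n_{ij}=D(U_i,V_j)-\mu_n,\qquad Z^n_{ij}=(H(U_i,V_j)-z_n)/s_n,$$
where $z_n$ and $s_n\to\infty$ are deterministic. We may change $\mu_n$ by a bounded amount. Pass to a subsequence along which the array converges in law to $(Y,Z)$, allowing $Z_{ij}=\pm\infty$. The limit is invariant under permutations of rows and of columns, and under transposition.

Given the shortcuts and $V_1$, the variables $Y^n_{i1}$ are i.i.d., with a random distribution function $\Psi_n$. By de Finetti's theorem, the $Y_{i1}$ are conditionally i.i.d. with a random distribution function $\Psi$. Convergence of exchangeable sequences is equivalent to convergence of their directing measures [2, Section 7], so $\Psi_n\to\Psi$ in law.

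**Proposition 3.3.** *Relabel the rows of $(Y,Z)$ by pairs $(i,k)$. Let $(T^i_k)_k$ be independent copies of $(T_k)$, independent of the array. Almost surely*
$$Y^*_{ij}=\min_k\big(T^i_k+Y_{(i,k),j}\big)$$
*is attained at a unique $k$. If $Z^*_{ij}$ is the corresponding entry of $Z$, then $(Y^*,Z^*)$ has the law of $(Y,Z)$. The same holds for columns.*

*Proof.* It suffices to replace one row, called row $0$, while keeping rows $1,\dots,I$ and looking at finitely many columns.

*Step 1: resampling.* Fix an integer $R$ and put $K=B(U_0,R)$. Resample all shortcuts touching $K$. This preserves the joint law of the shortcuts, $U_0,\dots,U_I$ and the $V_j$.

Up to an event of probability $o(1)$, the new shortcuts can be generated by attaching $\mathrm{Poi}(\rho)$ of them to each vertex of $K$, the $k$th leading to $U_{I+k}$. Let $T^n_k$ be its weight plus the $d$-distance from $U_0$ to its start. The process $(T^n_k)$ is independent of the old rows $1,2,\dots$. By (F2) it converges to the process $(T_k^R)$ of births coming from $B(o,R)$.

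By Lemma 3.2, the following hold w.h.p.

- No old geodesic in rows $1,\dots,I$ or in the rows $I+k$ just used contains a shortcut touching $K$.
- No new geodesic in rows $1,\dots,I$ contains a shortcut touching $K$.
- The vertices $U_0$, $U_{I+k}$ and $V_j$ are at mutual old distances greater than $2R$.

Rows $1,\dots,I$ are then unchanged, and the new row $0$ satisfies
$$\tilde Y^n_{0j}\le\min_k\big(T^n_k+Y^n_{I+k,j}\big).\tag{3.3}$$

Suppose that the first shortcut of the new geodesic from $U_0$ to $V_j$ starts in $K$, and let it be the $k$th. The geodesic uses no further shortcut touching $K$. Otherwise it would return to $K$ by time $R$, giving an old path of weight at most $R$ from $U_{I+k}$ to $K$ or to another far end. So equality holds in (3.3), and the hopcount differs from $H(U_{I+k},V_j)$ by at most $|K|$, which is tight.

*Step 2: the lower tail.* Pass to the limit in (3.3), testing against nonnegative continuous functions of $Y_{11},\dots,Y_{I1}$. Since $I$ is arbitrary and the column determines $\Psi$, almost surely
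$$1-\Psi(t)\le\mathbb E_T\prod_k\big(1-\Psi(t-T^R_k)\big)\quad\text{for all }t,R.\tag{3.4}$$
Here $\mathbb E_T$ averages over the births only.

Keep those $T^R_k$ that are at most $L$, and discard them all if more than $L$ remain. Let $\xi$ be the intensity of the result. As $m(a')>1$, we can choose $R,L$ and $\varepsilon>0$ so that $(1-\varepsilon)\int e^{-a's}\xi(ds)\ge1$. Given $\Psi$, choose $t_0$ with $\Psi(t_0)\le\varepsilon/L$. Then (3.4) gives
$$\Psi(t)\ge(1-\varepsilon)\int\Psi(t-s)\,\xi(ds),\qquad t\le t_0.$$
Let $(J_k)$ be a random walk from $0$ with step law proportional to $e^{-a's}\xi(ds)$. Then $e^{a'J_k}\Psi(t_0-J_k)$ is a nonnegative supermartingale. Stopping when $J_k$ first exceeds $r$ gives $\Psi(t_0-r-L)\le e^{-a'r}$. Thus, with a finite random constant,
$$\Psi(t)\le C_\Psi\,e^{a't}\quad\text{for all }t.\tag{3.5}$$

*Step 3: geodesics take an early shortcut.* Let $A_R$ be the event that the geodesic from $U_0$ to $V_1$ leaves $K$ before using a shortcut. On $A_R$, let $w$ be its first vertex outside $K$. For fixed $R$, the distance $d(U_0,w)$ is tight by (F2).

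If $d(U_0,w)\in(j,j+1]$ and $Y^n_{01}\le t$, then $D(w,V_1)\le\mu_n+t-j$. There are $n\Psi_n(t-j)$ vertices $w$ with the latter property. Unless $E_j(U_0)$ occurs, $U_0$ lies in the ball $B(w,j+1)$ of one of them, and that ball has at most $e^{aj}$ vertices. Hence
$$\mathbb P\big(A_R,\ Y^n_{01}\le t,\ d(U_0,w)\le L\big)\le\sum_{j=R}^L\mathbb P(E_j(U_0))+\mathbb E\Big[1\wedge\sum_{j=R}^Le^{aj}\Psi_n(t-j)\Big].$$
Let $n$, $L$, $R$ and $t$ tend to infinity in this order. By (3.2), (3.5) and dominated convergence, $\lim_R\limsup_n\mathbb P(A_R)=0$.

*Step 4: conclusion.* By Steps 1 and 3, replacing row $0$ by the minimum over $(T_k^R)$ changes the limiting law by an error that vanishes as $R\to\infty$. Ties have probability zero because $F$ is continuous, so the $Z$-entry at the minimiser passes to the limit too.

Finally, $\sum_k\Psi(t-T_k)<\infty$ by (3.5) and $m(a')<\infty$. By Borel–Cantelli, only finitely many terms of the full minimum lie below any level. So it is attained, and it agrees with the truncated minimum for large $R$. ∎

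## 4. Connection process

In this section we assume (U). In particular the degrees are bounded by some $\Delta$. We write $\langle f\rangle=n^{-1}\sum_xf(x)$.

### 4.1. The constants for frozen weights

Define $\tilde\lambda$, $\tilde\alpha$ and the frozen version of (1.4) by averaging over the root of $G_n$ but not over the base weights. Fix $\theta'\in(\theta,\lambda)$ and put
$$g(x)=\sum_y(1+d(x,y)+h(x,y))^3e^{-\theta'd(x,y)}.$$

**Lemma 4.1.** *For random base weights, $\langle\chi_\theta^4\rangle$ and $\langle g\rangle$ are tight. Moreover $\lambda_n\to\lambda$, and $|\tilde\lambda-\lambda_n|+|\tilde\alpha-\alpha_n|=O_{\mathbb P}(n^{-\delta})$ for some $\delta>0$.*

*Proof.* Let $\ell_x$ be the largest $k$ such that some self-avoiding path from $x$ with $k$ edges has weight at most $\kappa k$. By (3.1), $\ell_x$ has an exponential tail. Also $h(x,y)\le\ell_x+d(x,y)/\kappa$. Hence $g(x)\le C(1+\ell_x)^3\chi_\theta(x)$, and Lemma 3.1 bounds all moments of $\chi_\theta(x)$ and $g(x)$. With local convergence this gives $\lambda_n\to\lambda$.

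Let $f(x)=\sum_y\phi(x,y)e^{-\lambda_nd(x,y)}$, where $\phi$ is $1$, $d$ or $h$. Define $f_R(x)$ by keeping only the terms with $d(x,y)\le\kappa R$, and setting the sum to zero if some self-avoiding path from $x$ with $R$ edges has weight at most $\kappa R$. Then $\mathbb E|f(x)-f_R(x)|$ is exponentially small in $R$.

Further, $f_R(x)$ depends only on weights within graph distance $R$ of $x$, so $\operatorname{Var}\langle f_R\rangle\le C\Delta^{2R}/n$. Taking $R$ to be a small multiple of $\log n$ gives $\langle f\rangle-\mathbb E\langle f\rangle=O_{\mathbb P}(n^{-\delta})$.

Near $\lambda$, the derivative of $s\mapsto\log(\hat F(s)\langle\chi_s\rangle)$ is at most $\hat F'(s)/\hat F(s)<0$. This gives the bound on $\tilde\lambda$. The three averages determine $\tilde\alpha$, and they are Lipschitz in the exponent with constant at most $\langle g\rangle$. This gives the bound on $\tilde\alpha$. ∎

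We include these bounds in the definition of $\Omega_n$ and freeze the base weights again. By (F2) and these bounds, the frozen law of $(\tau,\zeta)$ converges to (1.4), with bounded third moments. Write $\chi=\chi_{\tilde\lambda}$ and $T=b_n+t$. Then $e^{\tilde\lambda T}=(1+o(1))ne^{\lambda t}$.

### 4.2. Counting routes

A *route* from $x$ to $y$ is a sequence of distinct oriented shortcuts, possibly empty, joined to each other and to $x,y$ by base geodesics. Its length and hopcount are those of the resulting walk. Every geodesic is a route. By the Mecke formula [22, Theorem 4.4], the expected number of tuples of routes with prescribed endpoints and no common shortcut is the product of the expected numbers.

Let $\nu=n^{-1}\sum_{x,y}\delta_{d(x,y)}$ and $\Gamma=\sum_{k\ge0}(\rho F*\nu)^{*k}$. Then $e^{-\tilde\lambda s}\Gamma(ds)$ is the renewal measure of the frozen law of $\tau$. It gives uniformly bounded mass to unit intervals. Therefore $\Gamma[0,r]\le Ce^{\tilde\lambda r}$ and $(\Gamma*\Gamma)[0,r]\le C(1+r)e^{\tilde\lambda r}$.

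The expected number of routes from $x$ to $y$ of length at most $r$ that contain a shortcut is thus
$$\frac\rho n\sum_{x',y'}(F*\Gamma)\big[0,\,r-d(x,x')-d(y',y)\big]\le\frac Cn\chi(x)\chi(y)e^{\tilde\lambda r}.\tag{4.1}$$
Counting each route as often as it has shortcuts replaces $\Gamma$ by $\Gamma*\Gamma$ and costs a factor $1+r$. Averaging (4.1) over $y$ and adding the route without shortcuts gives
$$\mathbb E\,\#\{\text{routes from $x$ to $V$ of length}\le r\}\le\frac Cn\chi(x)e^{\tilde\lambda r}.\tag{4.2}$$

Let $\mathcal N$ be the standard normal distribution function.

**Lemma 4.2.** *For $z\in(-\infty,\infty]$, the expected number of routes from $U$ to $V$ with length at most $T$ and hopcount at most $\alpha_nb_n+z\sigma\sqrt{b_n}$ tends to $ce^{\lambda t}\mathcal N(z)$.*

*Proof.* By the Mecke formula, the expectation equals
$$\langle\chi\rangle\frac{e^{\tilde\lambda T}}n\,\mathbb E\sum_{k\ge0}e^{-\tilde\lambda(T-S_k)}\mathbf 1\big\{S_k\le T,\ K_k\le\alpha_nb_n+z\sigma\sqrt{b_n}\big\}.$$
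Here $(S_k,K_k)$ is a random walk whose steps have the frozen law of $(\tau,\zeta)$. It starts from $(d(x,y),h(x,y))$, with $(x,y)$ chosen proportionally to $e^{-\tilde\lambda d(x,y)}$. This starting point is tight.

Fix a large $L$ and let $k_L$ be the first $k$ with $S_k>T-L$. The bound on the renewal measure shows that earlier terms contribute $O(e^{-\tilde\lambda L})$. With the moment bound, it also shows that the overshoot is tight uniformly in $L$. So $T-S_{k_L}\in[L/2,L]$, except with a probability that is small for large $L$.

Given the past and $T-S_{k_L}=x$, the remaining sum without the hopcount restriction has mean $e^{-\tilde\lambda x}\Gamma[0,x]$. The limiting step law has no atoms. Hence this mean converges as $n\to\infty$, uniformly for $x\in[L/2,L]$. By the key renewal theorem, its limit tends to $1/(\lambda\mathbb E\tau)$ as $x\to\infty$.

For fixed $L$, the number of remaining terms has bounded second moment, and their hopcounts differ from $K_{k_L}$ by a tight amount. Finally, $k_L/T\to1/\mathbb E\tau$ in probability. Apply the central limit theorem and Kolmogorov's maximal inequality to $K_k-\tilde\alpha S_k$, whose increments are centred. With Lemma 4.1, this shows that $(K_{k_L}-\alpha_nb_n)/(\sigma\sqrt{b_n})$ is asymptotically standard normal. Let $n\to\infty$ and then $L\to\infty$. ∎

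**Lemma 4.3.** *The array on the left of Theorem 1.5 has tight first coordinates. Each subsequential limit $(Y,Z)$ satisfies, for all $t,t',z$:*

1. $\big|\mathbb P(Y_{11}\le t,\,Z_{11}\le z)-ce^{\lambda t}\mathcal N(z)\big|\le Ce^{2\lambda t}$, *and* $\mathbb P(Y_{11}\le t)\le ce^{\lambda t}$;
2. $\mathbb P(Y_{11}\le t,\,Y_{12}\le t')\le Ce^{\lambda(t+t')}$;
3. *subarrays with disjoint sets of rows and disjoint sets of columns are independent.*

*Proof.* Below, $r,s,s'$ range over integer parts of lengths.

(1) We bound the expected number of routes from $U$ to $V$ of length at most $T$ that are not the geodesic. Take such a route $P$. Call $U$, $V$ and the ends of its shortcuts its *stations*, each with its position along $P$.

Cut the geodesic at the shortcuts that it shares with $P$. Each remaining piece joins two stations and uses no shortcut of $P$. Some piece is strictly shorter than the part of $P$ between those stations. Otherwise the triangle inequality for positions would show that the geodesic is no shorter than $P$.

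Call these stations $x$ and $y$, in their order along $P$. We obtain four routes without a common shortcut: one from $U$ to $x$, one from $y$ to $V$, and two from $x$ to $y$. Three of them make up $P$. If the first two have lengths with integer parts $s,s'$, the last two have lengths at most $T-s-s'$. At least one of the last two contains a shortcut, since their lengths differ.

By (4.1) and (4.2), the case where both contain a shortcut contributes at most
$$\frac C{n^4}\sum_{x,y}\chi(x)^3\chi(y)^3\sum_{s,s'\ge0}e^{\tilde\lambda(2T-s-s')}\le(C+o(1))e^{2\lambda t}.$$
The other case contributes at most
$$\frac{CT^2e^{\tilde\lambda T}}{n^3}\sum_{x,y}\chi(x)^2\chi(y)^2\mathbf 1\{d(x,y)\le T\}.$$
The fraction of pairs with $d(x,y)\le T$ is at most $\langle\chi_\theta\rangle e^{\theta T}/n$, which is polynomially small because $\theta<\lambda$. By Cauchy–Schwarz the last display tends to $0$.

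Lemma 4.2 now gives the estimates in (1) for finite $n$, up to $o(1)$. For a fixed, very negative $t$, they keep $\mathbb P(D(U,V)\le b_n+t)$ away from $0$ and $1$. By (F1), $b_n-\mu_n$ is bounded. This proves tightness and (1).

(2) Put $T'=b_n+t'$. The geodesics from $U_1$ to $V_1$ and $V_2$ coincide up to a vertex $x$ and are then disjoint. By (4.2), the probability for finite $n$ is at most
$$\frac C{n^3}\sum_x\chi(x)^3\sum_{s\ge0}e^{\tilde\lambda(T+T'-s)}\le(C+o(1))e^{\lambda(t+t')}.$$

(3) For a shortcut $e$, let $p_e$ be the fraction of pairs whose geodesic uses $e$ and has length at most $T$. Then $\mathbb E\sum_ep_e^2$ is the expected number of shortcuts common to the geodesics of two independent pairs, counted when both have length at most $T$.

By uniqueness, two intersecting geodesics share a single subpath, say from $x$ to $y$. Their union splits into this subpath and four legs. Use (4.1), counted with multiplicity, for the subpath and (4.2) for the legs:
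$$\mathbb E\sum_ep_e^2\le\frac C{n^5}\sum_{x,y}\chi(x)^3\chi(y)^3\sum_{r,s,s'\le T}(1+r)e^{\tilde\lambda(2T-r)}=O(T^2/n).$$

Take a bounded function of a finite subarray that vanishes unless all its distances are at most $T$. Let $f(\eta)$ be its conditional mean given the set $\eta$ of shortcuts. Deleting $e$ changes $f$ by at most $Cp_e$. The Poincaré inequality for Poisson processes [22, Theorem 18.7] and the Mecke formula give
$$\operatorname{Var}f\le\mathbb E\sum_{e\in\eta}\big(f(\eta)-f(\eta\setminus e)\big)^2\to0.$$
Given $\eta$, the subarrays in (3) are independent. Since $t$ is arbitrary, they are independent in the limit. ∎

### 4.3. Proof of Theorem 1.5

Take a subsequential limit and fix finitely many rows and columns. Apply Proposition 3.3 $\ell$ times to the rows and $\ell$ times to the columns. This attaches an independent branching process to each row $i$ and column $j$. The variables $(Y_{ij},Z_{ij})$ are jointly distributed as the points with least first coordinate in the processes
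$$\Pi_{ij}=\{(T_x+T_y+Y_{xy},\ Z_{xy})\}.$$
Here $x$ and $y$ run through generation $\ell$ of the processes attached to $i$ and $j$.

Condition on the branching processes. Let $Q_1$ and $Q_2$ be the sums of $e^{-\lambda T_x}$ and $e^{-2\lambda T_x}$ over generation $\ell$ of all of them. Almost surely $Q_1$ converges as $\ell\to\infty$, and $Q_2\to0$ since $m(2\lambda)<1$.

Partition $(-\infty,t]\times[-\infty,\infty]$ into finitely many rectangles. Consider the indicators that the point indexed by $(x,y)$ falls in a given rectangle. Call two indicators neighbours if they share $x$ or share $y$. By Lemma 4.3(3), each is independent of the family of its non-neighbours.

The Chen–Stein theorem [7, Theorem 2] compares such a family with independent Poisson variables of the same means. The total variation distance is at most $4(B_1+B_2)$. Here $B_1$ is the sum of products of means over neighbouring pairs, including equal pairs, and $B_2$ is the sum of joint probabilities over distinct neighbours. Lemma 4.3(1) and (2) give
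$$B_1+B_2\le Ce^{2\lambda t}Q_2Q_1^2\to0.$$
By Lemma 4.3(1), the mean number of points of $\Pi_{ij}$ in $(-\infty,t]\times[-\infty,z]$ is
$$ce^{\lambda t}\mathcal N(z)\sum_xe^{-\lambda T_x}\sum_ye^{-\lambda T_y}+O(Q_2^2)\ \longrightarrow\ cW_iW_j'e^{\lambda t}\mathcal N(z).$$

So, given the branching processes, the $\Pi_{ij}$ converge to independent Poisson processes with these mean functions. The lowest point of each has first coordinate $\lambda^{-1}\log\big(E_{ij}/(cW_iW'_j)\big)$, with $E_{ij}$ standard exponential. Its second coordinate is an independent standard normal variable. Put $\Lambda_{ij}=-\log E_{ij}$. Every subsequential limit has the stated law. ∎

## 5. Epidemic curve

We use the following case of a theorem of Alsmeyer, Biggins and Meiners [6, Proposition 2.1 and Theorem 2.2].

**Theorem 5.1 ([6]).** *Let $(T_k)$ be a non-lattice point process on $(0,\infty)$ with $m(\lambda)=1$ for some $\lambda>0$. Suppose that $\mathbb E\sum_kT_ke^{-\lambda T_k}$ and $\mathbb E(\sum_ke^{-\lambda T_k})^2$ are finite. Let $\Phi:\mathbb R\to[0,1]$ be nonincreasing, tend to $1$ at $-\infty$, take some value in $(0,1)$, and satisfy*
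$$\Phi(t)=\mathbb E\prod_k\Phi(t-T_k),\qquad t\in\mathbb R.\tag{5.1}$$
*Then $\Phi(t)=\varphi(se^{\lambda t})$ for some $s\in(0,\infty)$.*

Our birth process satisfies these hypotheses, by (L), Lemma 3.1 and the continuity of $F$.

*Proof of Theorem 1.6.* Freeze the base weights and take $V_1$ as the source, so that $I_n(\mu_n+t)=\Psi_n(t)$. Let $\Psi$ be a subsequential limit as in Section 3.3, and put $\Phi=1-\Psi$.

Letting $R\to\infty$ in (3.4) gives $\Phi(t)\le\mathbb E_T\prod_k\Phi(t-T_k)$ almost surely. By Proposition 3.3 the two sides have the same expectation. They are therefore almost surely equal for rational $t$. Both sides are right-continuous, by (3.5) and dominated convergence, so (5.1) holds for all $t$.

The function $\Phi=\mathbf 1_{(-\infty,t_0)}$ violates (5.1) at $t_0$, so $\Phi$ takes a value in $(0,1)$. By Theorem 5.1, $\Psi$ is almost surely a translate of $1-\varphi(s_0e^{\lambda t})$. This distribution function is continuous and strictly increasing, with median $0$. Weak convergence to one of its translates implies uniform convergence and convergence of medians. This proves the first claim.

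Under (U), Theorem 1.5 shows that, given $W_1'$, the entries of the first limiting column are i.i.d. with distribution function $1-\varphi(cW'_1e^{\lambda t})$. Convergence of directing measures gives the second claim. ∎
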